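\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Minimal homeomorphisms and inverse limits]{Minimal homeomorphisms, inverse limits and $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deeley, Putnam and Strung showed that the $K$-theory and cohomology of a connected finite CW-complex $W$, together with the automorphisms induced by a finite order homeomorphism of $W$, are realized by a minimal homeomorphism of a connected compact metric space. We give a short proof that relies only on textbook topology. The space is an inverse limit of copies of $S^3\times W$, so it is also finite dimensional. Small additions to the argument give unique ergodicity and arbitrary countable $K$-groups.
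\end{abstract}
\maketitle

\setcounter{section}{-1}

\section{Introduction}

A homeomorphism of a compact metric space is \emph{minimal} when all of its orbits are dense. On a finite CW-complex, algebraic topology can rule this out: Fuller \cite{Fuller} showed that a periodic point exists as soon as the Euler characteristic is non-zero. One would like to know whether such restrictions come from the invariants themselves, or only from the good local structure of a complex.

\medskip
{\bf Question:} Which $K$-groups and \v{C}ech cohomology groups, and which automorphisms of them, arise from a minimal homeomorphism of an infinite connected compact metric space?
\medskip

With applications to crossed product $C^*$-algebras in view \cite{DPS:Cstar}, Deeley, Putnam and Strung proved the following realization theorem. The case $\beta=\id$ already produces all finitely generated reduced $K$-groups.

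\begin{theorem}[{\cite[Theorems 0.3 and 4.11]{DPS}}] \label{thm:DPS}
Let $\beta$ be a finite order homeomorphism of a connected finite CW-complex $W$. Then some infinite connected compact metric space $X$ carries a minimal homeomorphism $\alpha$ for which there are isomorphisms
\[ K^*(X)\cong K^*(W), \qquad H^*(X)\cong H^*(W) \]
taking $\alpha^*$ to $\beta^*$.
\end{theorem}

The proof in \cite{DPS} has several layers. The complex is multiplied by the Hilbert cube $Q$ to make it homogeneous. A Baire category argument, extending theorems of Fathi--Herman \cite{FH} and Glasner--Weiss \cite{GW}, gives a minimal skew product on $S^d\times W\times Q$ over a diffeomorphism of an odd sphere. Its homotopy class is controlled through the local contractibility of the homeomorphism group of a Hilbert cube manifold \cite{Chapman}. Finally, the sphere is replaced by the point-like space of \cite{DPS:Z}, which is itself the result of a delicate blow-up along an invariant immersed line.

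The proof given here needs none of these results. We work on $M=S^3\times W$ with periodic maps $T_n$ that rotate the sphere and act by $\beta$ on $W$. Instead of conjugating the $T_n$ by homeomorphisms, we connect them by \emph{non-invertible} maps $\pi_n:M\to M$, with $\pi_nT_{n+1}$ close to $T_n\pi_n$, and pass to the inverse limit. Giving up invertibility removes both of the main difficulties. A map homotopic to the identity can take any point of $M$ to any other, so homogeneity is not needed to spread the orbits out. Moreover, $\pi_n$ can be null-homotopic in the sphere coordinate, so the cohomology of the sphere does not survive in the limit.

The complete proof consists of Proposition \ref{prop:limit} and Section \ref{sec:main}. It gives $\dim X\le \dim W+3$, whereas the spaces in \cite{DPS} are infinite dimensional for general $W$. Section \ref{sec:more}, which is not needed for Theorem \ref{thm:DPS}, shows that $\alpha$ can be made uniquely ergodic, as it can in \cite{DPS}. It also proves the next result, which answers Question A of \cite{DPS}; that paper treats finitely generated groups.

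\begin{theorem}[see Theorem \ref{thm:countable}]
For all countable abelian groups $G_0$ and $G_1$, there is a minimal homeomorphism of an infinite connected compact metric space $X$ with $K^0(X)\cong\Z\oplus G_0$ and $K^1(X)\cong G_1$.
\end{theorem}

Several of the ideas are borrowed. Approximation by periodic maps, with a new rational rotation chosen very close to the previous one, is the method of Anosov and Katok \cite{AK}. Lemma \ref{lem:bond} plays the role of \cite[Corollaire 4.12]{FH}. Running quickly through a path of maps goes back to \cite{GW}, and restoring equivariance by conjugating that path with powers of a periodic map is taken from the proof of \cite[Theorem 4.4]{DPS}. Equivariant maps of degree zero on spheres were used by Conner and Floyd \cite{CF} to construct periodic maps without fixed points. Proposition \ref{prop:limit} is a version of Mioduszewski's theorem on almost commutative diagrams \cite{Mio}.

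Since our space is an output of the construction, we do not recover the results of \cite{DPS} about spaces fixed in advance, such as those on minimal diffeomorphisms of manifolds.

\section{Background}

\subsection{Finite CW-complexes}
All maps are continuous, $\simeq$ denotes homotopy, and metrics are compatible with the topology. For maps $f,g$ into a space with metric $d$, we write $d(f,g)$ for their uniform distance. A subset is \emph{$\epsilon$-dense} if every point is at distance at most $\epsilon$ from one of its elements.

A finite CW-complex $Y$ is a compact metrizable absolute neighbourhood retract \cite[Corollary A.10]{Hatcher}. We use two standard consequences \cite[Chapter IV]{Hu}.
\begin{enumerate}
\item[(F1)] Given a metric on $Y$, any two sufficiently close maps into $Y$ are homotopic.
\item[(F2)] If $B\subseteq Y$ is closed, then a homotopy $B\times[0,1]\to Y$ starting at the inclusion extends to a homotopy $Y\times[0,1]\to Y$ starting at the identity.
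\end{enumerate}

\subsection{Homeomorphisms of inverse limits}
Given non-empty compact metric spaces $M_n$ and maps $\pi_n:M_{n+1}\to M_n$ for $n\ge1$, let
\[ X=\varprojlim(M_n,\pi_n)=\Big\{(x_n)\in\prod_n M_n \ \Big|\ \pi_n(x_{n+1})=x_n \text{ for all } n\Big\}. \]
We write $p_n:X\to M_n$ for the projections and $\pi_{n,l}:M_l\to M_n$, $l\ge n$, for the composites of the bonding maps. The space $X$ is non-empty, compact and metrizable. It is connected if every $M_n$ is, and $\dim X\le\sup_n\dim M_n$. Both $K$-theory and \v{C}ech cohomology are \emph{continuous}: the maps $p_n^*$ identify $K^*(X)$ with $\varinjlim(K^*(M_n),\pi_n^*)$, and likewise for $H^*$ (see \cite{Blackadar} and \cite[Chapter X]{ES}).

\begin{proposition} \label{prop:limit}
Suppose that $T_n$ is a bijective isometry of $(M_n,d_n)$, that each $\pi_n$ is $1$-Lipschitz, and that
\[ d_n(\pi_nT_{n+1},T_n\pi_n)\le\delta_n, \quad\text{where } \delta_{n+1}\le\delta_n/2. \]
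Then there is a homeomorphism $\alpha$ of $X$ such that $d_n(p_n\alpha^k,T_n^kp_n)\le2|k|\delta_n$ for all $n\ge 1$ and $k\in\Z$.
\end{proposition}

\begin{proof}
Since $T_l$ is an isometry, the triangle inequality gives $d_l(\pi_lT_{l+1}^k,T_l^k\pi_l)\le|k|\delta_l$. So, for fixed $n$ and $k$, the map $\pi_{n,l}T_l^kp_l:X\to M_n$ moves by at most $|k|\delta_l$ when $l$ is replaced by $l+1$. These maps therefore converge uniformly as $l\to\infty$. Their limits are compatible with the bonding maps, and hence are the coordinates of a map $\alpha_k:X\to X$ with
\[ d_n(p_n\alpha_k,T_n^kp_n)\le2|k|\delta_n. \]
Using this estimate three times, we get $d_n(p_n\alpha_j\alpha_k,p_n\alpha_{j+k})\le4(|j|+|k|)\delta_n$. The left side is non-decreasing in $n$ and the right side tends to zero, so $\alpha_j\alpha_k=\alpha_{j+k}$. As $\alpha_0=\id$, we can take $\alpha=\alpha_1$.
\end{proof}

\section{The finite complex case} \label{sec:main}

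\subsection{Statement of the result}
We prove Theorem \ref{thm:DPS} in the following slightly stronger form.

\begin{theorem} \label{thm:main}
Let $\beta$ be a finite order homeomorphism of a connected finite CW-complex $W$. There are an infinite connected compact metric space $X$, a minimal homeomorphism $\alpha$ of $X$ and a map $\rho:X\to W$ such that
\begin{enumerate}
\item $\rho^*$ is an isomorphism on $K$-theory and on \v{C}ech cohomology;
\item $\rho\alpha\simeq\beta\rho$, and hence $\alpha^*\rho^*=\rho^*\beta^*$;
\item $\dim X\le\dim W+3$.
\end{enumerate}
\end{theorem}

\begin{example}
If $W$ is a point, we obtain a minimal homeomorphism of an infinite space of dimension at most three with the $K$-theory and cohomology of a point. Thus the existence of point-like minimal systems, proved in \cite{DPS:Z} and used recently in \cite{EvSi}, is here a special case of the theorem rather than an ingredient.
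\end{example}

\subsection{Proof in the finite complex case}
Let $S^1\subset\CC$ and $S^3\subset\CC^2$ be the unit spheres, and put $M=S^3\times W$. For $x=(s,w)\in M$ and $\lambda\in S^1$, write
\[ \lambda x=(\lambda s,w), \qquad T_\lambda(x)=(\lambda s,\beta(w)). \]
We call the sets $S^1x$ \emph{circles}. Let $\pr:M\to W$ be the projection, and let $\iota(w)=(s_0,w)$ for a fixed $s_0\in S^3$.

There are three lemmas. The first disposes of the sphere, the second moves points around $M$, and the third combines the two into a bonding map.

\begin{lemma} \label{lem:sphere}
Let $\lambda$ be a root of unity of order $q$, and let $\mu^q=\lambda$. There is a null-homotopic map $f:S^3\to S^3$ with $f(\mu s)=\lambda f(s)$ for all $s$.
\end{lemma}

\begin{proof}
The map $a(z_1,z_2)=(z_1^q,z_2^q)/\|(z_1^q,z_2^q)\|$ has degree $q^2$ and satisfies $a(\mu s)=\lambda a(s)$. The quotient of $S^3$ by the group of $q^2$-th roots of unity is a closed oriented $3$-manifold, and collapsing the complement of an open ball maps it to $S^3$ with degree one. The composite $b:S^3\to S^3$ has degree $q^2$, and $b(\mu s)=b(s)$ because $\mu^{q^2}=1$. By Hopf's degree theorem \cite[Corollary 4.25]{Hatcher}, $a\simeq b$.

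Identify $(z_1,z_2)$ with the unit quaternion $z_1+z_2\mathbf{j}$, so that $S^1$ acts by left multiplication, and set $f(s)=a(s)b(s)^{-1}$. Then $f(\mu s)=\lambda f(s)$, and $f$ is homotopic to the constant map $s\mapsto b(s)b(s)^{-1}$.
\end{proof}

By a \emph{loop} we mean a map $\R\times M\to M$, $(t,y)\mapsto h_t(y)$, with $h_0=\id$ and $h_{t+1}=h_t$. Its \emph{tracks} are the sets $\{h_t(y)\mid t\in\R\}$.

\begin{lemma} \label{lem:loop}
For every metric $d$ on $M$ and every $\epsilon>0$, there is a loop all of whose tracks are $\epsilon$-dense.
\end{lemma}

\begin{proof}
Applying (F2) to a path from $y$ to $y'$ gives a map $g\simeq\id$ with $g(y)=y'$. Hence the open sets $\{(y,y')\mid d(g(y),y')<\epsilon\}$, for $g\simeq\id$, cover $M\times M$. Choose a finite subcover, and concatenate homotopies that go from the identity to each of the corresponding maps $g$ and back.
\end{proof}

\begin{lemma} \label{lem:bond}
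Let $\lambda$ be a root of unity of order $q$, where $\beta^q=\id$, and let $\mu^q=\lambda$. For every metric $d$ on $M$ and every $\epsilon>0$, there is a map $\pi:M\to M$ such that
\begin{enumerate}
\item $\pi T_\mu=T_\lambda\pi$;
\item $\pi\simeq\iota\circ\pr$;
\item the image under $\pi$ of every circle is $\epsilon$-dense in $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $f$ from Lemma \ref{lem:sphere}, the map $F=f\times\id_W$ satisfies (1) and (2). We deform it to obtain (3), using a loop $h$ with $\epsilon/2$-dense tracks.

The order $N$ of $\mu$ is a multiple of $q$, so $T_\lambda^N=\id$. For $x=((z_1,z_2),w)\in M$ put
\[ P(x)=z_1+z_2^{N+1}, \qquad \varphi(x)=\operatorname{Im}\big(P(x)^N\big). \]
Then $P(T_\mu x)=P(\mu x)=\mu P(x)$, and so $\varphi(T_\mu x)=\varphi(\mu x)=\varphi(x)$. Let $D$ be the sector $\{re^{i\theta}\mid r\ge0,\ 0\le\theta\le2\pi/N\}$, and let $A_j=P^{-1}(\mu^jD)$ for $j\in\Z/N\Z$. These closed sets cover $M$, they satisfy $T_\mu A_j=\mu A_j=A_{j+1}$, and $\varphi$ vanishes wherever two of them meet. For $\kappa\ge0$ define
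\begin{equation} \label{eq:formula}
F_\kappa(x)=T_\lambda^{j}\,h_{\kappa\varphi(x)}\,T_\lambda^{-j}\,F(x) \qquad (x\in A_j).
\end{equation}
On overlaps each formula gives $F(x)$, so $F_\kappa(x)$ is well defined and continuous in $(\kappa,x)$. In particular $F_\kappa\simeq F_0=F$. For $x\in A_j$ we have
\[ F_\kappa(T_\mu x)=T_\lambda^{j+1}\,h_{\kappa\varphi(x)}\,T_\lambda^{-j-1}\,T_\lambda F(x)=T_\lambda F_\kappa(x). \]
Thus every $F_\kappa$ satisfies (1) and (2). We show that (3) holds for all large $\kappa$.

For fixed $x$, the function $\zeta\mapsto P(\zeta x)^N$ is a non-zero polynomial without constant term. So on each circle $\varphi$ is a non-constant trigonometric polynomial of mean zero; in particular it has a zero and a positive maximum. By compactness, there is $c>0$ such that all these maxima are at least $2c$. Every circle therefore contains an arc along which $\varphi$ passes from $c$ to $2c$ without vanishing. Being connected, the arc lies in a single $A_j$. After rotating it by $\mu^{-j}$, we may assume that it lies in $A_0$.

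By uniform continuity, there is an integer $L\ge1$ such that
\[ d(h_tF(\zeta x),h_tF(x))\le\epsilon/2 \quad\text{for all $t$ and $x$, whenever } |\zeta-1|\le2\pi/L. \]
Let $\kappa\ge L/c$, and cut the arc into $L$ equal pieces. For one of these pieces, $I$, the interval $\kappa\varphi(I)$ has length at least one. Fix $x_0\in I$. Given $t\in\R$, there is $x\in I$ with $\kappa\varphi(x)\equiv t \pmod 1$, and then $F_\kappa(x)=h_tF(x)$ is within $\epsilon/2$ of $h_tF(x_0)$. The track of $F(x_0)$ is $\epsilon/2$-dense, so $F_\kappa(I)$ is $\epsilon$-dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Gamma$ be the compact group of all maps $(s,w)\mapsto(\zeta s,\beta^k(w))$, with $\zeta\in S^1$ and $k\in\Z$. We choose inductively $\Gamma$-invariant metrics $d_n$ on $M$, roots of unity $\lambda_n$ whose orders $q_n$ satisfy $\beta^{q_n}=\id$, and maps $\pi_n:M\to M$. We write $T_n$ for $T_{\lambda_n}$ and put $\delta_n=2^{-n}/q_n$.

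Start with any such $d_1$ and $\lambda_1$. Given $d_n$ and $\lambda_n$, choose $\mu$ with $\mu^{q_n}=\lambda_n$, and let $\pi_n$ be the map that Lemma \ref{lem:bond} provides for $d=d_n$ and $\epsilon=2^{-n}$. The formula
\[ d_{n+1}(x,y)=d_1(x,y)+\max_{g\in\Gamma}d_n(\pi_n(gx),\pi_n(gy)) \]
defines a $\Gamma$-invariant metric for which $\pi_n:(M,d_{n+1})\to(M,d_n)$ is $1$-Lipschitz. Let $N$ be the order of $\mu$, and put $\lambda_{n+1}=\mu e^{2\pi i/\ell}$ for a prime $\ell>N$. Then $q_{n+1}=N\ell$ is a multiple of $q_n$, and $T_{n+1}^N$ is rotation by a primitive $\ell$-th root of unity. So every $T_{n+1}$-orbit contains $\ell$ equally spaced points of a circle. Also, $T_{n+1}\to T_\mu$ uniformly as $\ell\to\infty$. By (1) and (3) of Lemma \ref{lem:bond} and the uniform continuity of $\pi_n$, we can fix $\ell$ so large that
\begin{enumerate}
\item[(a)] $d_n(\pi_nT_{n+1},T_n\pi_n)\le\delta_n$;
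\item[(b)] the image under $\pi_n$ of every $T_{n+1}$-orbit is $2^{1-n}$-dense in $(M,d_n)$.
\end{enumerate}

Let $X=\varprojlim(M,\pi_n)$, a connected compact metric space of dimension at most $\dim W+3$. By (a), Proposition \ref{prop:limit} gives a homeomorphism $\alpha$ of $X$ with
\begin{equation} \label{eq:close}
d_n(p_n\alpha^k,T_n^kp_n)\le2^{1-n} \qquad (0\le k\le q_n).
\end{equation}

\emph{Minimality.} Since $T_{n+1}$ has period $q_{n+1}$, (b) and \eqref{eq:close} at level $n+1$ show that $p_n$ maps every $\alpha$-orbit to a $3\cdot2^{-n}$-dense subset of $(M,d_n)$. The bonding maps are $1$-Lipschitz. So, given $x,y\in X$ and $n$, some $\alpha^k(x)$ is within $3\cdot2^{-n}$ of $y$ in each of the first $n$ coordinates. Hence every orbit is dense. Moreover, $d_1\le d_n$, so $p_n(X)$ is $3\cdot2^{-n}$-dense in the infinite space $(M,d_1)$ for every $n$. Hence $X$ is infinite.

\emph{The groups.} Put $\rho=\pr\circ p_1$. As $\pr\circ\iota=\id$, the map $\pr^*$ is injective, and $\pr^*\iota^*$ is an idempotent on $K^*(M)$ with image $\pr^*K^*(W)$. Every $\pi_n^*$ equals this idempotent, by Lemma \ref{lem:bond}(2). The direct limit along an idempotent is its image. So, by continuity, $\rho^*:K^*(W)\to K^*(X)$ is an isomorphism. The same argument applies to $H^*$.

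\emph{The induced map.} Lemma \ref{lem:bond}(2) gives $\pr\circ\pi_n\simeq\pr$, so $\pr\circ p_n\simeq\rho$ for all $n$. By \eqref{eq:close}, $d_1(p_n\alpha,T_np_n)\to0$, so $p_n\alpha\simeq T_np_n$ for large $n$ by (F1). For such $n$,
\[ \rho\alpha\simeq\pr\circ p_n\alpha\simeq\pr\circ T_np_n=\beta\circ\pr\circ p_n\simeq\beta\rho. \qedhere \]
\end{proof}

\section{Unique ergodicity and countable groups} \label{sec:more}

\subsection{Uniquely ergodic examples}
To obtain unique ergodicity, we make the image of every circle spend most of its time near a single periodic orbit. Below, $d\zeta$ is normalized Haar measure on $S^1$.

\begin{lemma} \label{lem:mean}
In Lemma \ref{lem:bond}, suppose that $T_\lambda$ is an isometry for $d$. Let $O$ be a $T_\lambda$-orbit and let $u(y)=d(y,O)$. Then $\pi$ can be chosen so that, in addition,
\[ \int_{S^1}u(\pi(\zeta x))\,d\zeta\le\epsilon \quad\text{for all } x\in M. \]
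\end{lemma}

\begin{proof}
Put $\eta=\epsilon/6$ and fix $y_0\in O$. We first choose the loop $h$ more carefully. Since $M$ is locally contractible and path connected, every point has a closed neighbourhood $B$ such that the inclusion of $B\cup\{y_0\}$ is homotopic to the constant map $y_0$. By (F2) and compactness, there are maps $g_1,\dots,g_r\simeq\id$ fixing $y_0$ such that each point is sent to $y_0$ by at least one of them. For any $y$, the proportion of words of length $m$ in the $g_i$ that fail to send $y$ to $y_0$ is then at most $(1-1/r)^m$. Take $m$ large. Let $h$ rest at each of these $r^m$ words for equal times that add up to nearly one. In the remaining time, let it travel between them and also run through a loop with $\epsilon/2$-dense tracks. In this way we get
\[ \int_0^1u(h_t(y))\,dt\le\eta \quad\text{for all } y\in M. \]

We claim that the map $F_\kappa$ of \eqref{eq:formula} works for all large $\kappa$. By compactness, it suffices to prove this for $x$ in a neighbourhood of a given point. At that point, $\varphi_x(\theta)=\varphi(e^{i\theta}x)$ and its derivative have finitely many zeros on the circle. So we can cover $S^1$, apart from a set of measure at most $\eta/\max u$, by finitely many disjoint closed arcs $I$ that avoid these zeros and are so short that
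\begin{enumerate}
\item[(i)] $Ix$ lies in one of the open sets $A_j\cap\{\varphi\neq0\}$;
\item[(ii)] $\max_I|\varphi_x'|<2\min_I|\varphi_x'|$;
\item[(iii)] for some $y_I\in M$, we have $d(h_tT_\lambda^{-j}F(\zeta x),h_t(y_I))<\eta$ for all $t$ and all $\zeta\in I$.
\end{enumerate}
These conditions persist, with the same $I$, $j$ and $y_I$, for $x$ in a compact neighbourhood. For large $\kappa$, all the intervals $\kappa\varphi(Ix)$ then have length at least one, so the mean of $t\mapsto u(h_t(y_I))$ over each of them is at most $2\eta$. By (ii) and a change of variables, the mean of $\zeta\mapsto u(h_{\kappa\varphi(\zeta x)}(y_I))$ over $I$ is at most $4\eta$. As $u$ is $1$-Lipschitz and $T_\lambda$-invariant, (i) and (iii) bound the mean of $u(F_\kappa(\zeta x))$ over $I$ by $5\eta$. The uncovered part of $S^1$ contributes at most $\eta$ to the integral.
\end{proof}

\begin{theorem} \label{thm:ue}
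The homeomorphism in Theorem \ref{thm:main} can be chosen to be uniquely ergodic.
\end{theorem}

\begin{proof}
At stage $n$, pick a $T_n$-orbit $O_n$, put $u_n=d_n(\,\cdot\,,O_n)$, and take $\pi_n$ from Lemma \ref{lem:mean}. Write $E_n\psi=q_n^{-1}\sum_{k=0}^{q_n-1}\psi\circ T_n^k$. Every $T_{n+1}$-orbit is a disjoint union of sets of $\ell$ equally spaced points on circles. Comparing Riemann sums with integrals, we can take $\ell$ so large that also $E_{n+1}(u_n\circ\pi_n)\le2^{1-n}$.

Let $\nu$ be an $\alpha$-invariant Borel probability measure, and let $\psi$ be a real $1$-Lipschitz function on $(M,d_n)$. By \eqref{eq:close},
\[ \Big|\int\psi\circ p_n\,d\nu-\int(E_n\psi)\circ p_n\,d\nu\Big|\le2^{1-n}. \]
The same estimate at level $n+1$, applied to $u_n\circ\pi_n$, gives $\int u_n\circ p_n\,d\nu\le3\cdot2^{-n}$. Now $E_n\psi$ is $1$-Lipschitz and takes a constant value $c$ on $O_n$, so $|E_n\psi-c|\le u_n$. Hence $\int\psi\circ p_n\,d\nu$ is within $5\cdot2^{-n}$ of $c$, a number that does not depend on $\nu$.

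For every $l\ge n$ we have $\psi\circ p_n=(\psi\circ\pi_{n,l})\circ p_l$, and $\psi\circ\pi_{n,l}$ is $1$-Lipschitz for $d_l$. Letting $l\to\infty$, we see that $\int\psi\circ p_n\,d\nu$ does not depend on $\nu$ at all. The functions $\psi\circ p_n$ span a dense subspace of $C(X)$, so $\nu$ is unique.
\end{proof}

\subsection{Generalization to countable groups}
The complex $W$ may be changed from one stage to the next.

\begin{theorem} \label{thm:countable}
For all countable abelian groups $G_0$ and $G_1$, there is a uniquely ergodic minimal homeomorphism of an infinite, finite dimensional, connected compact metric space $X$ with $K^0(X)\cong\Z\oplus G_0$ and $K^1(X)\cong G_1$.
\end{theorem}

\begin{proof}
We first recall a standard realization of the groups. Write a countable abelian group $G$ as an increasing union of finitely generated subgroups $G^{(n)}$, and choose resolutions $0\to\Z^{k_n}\to\Z^{m_n}\to G^{(n)}\to0$. Based maps between finite wedges of $3$-spheres are classified up to homotopy by the integer matrices they induce on $K^1$, and every matrix occurs. Realize $\Z^{k_n}\to\Z^{m_n}$ in this way, and let $V_n(G)$ be the mapping cone. Then $\tilde K^0(V_n(G))\cong G^{(n)}$ and $K^1(V_n(G))=0$. The inclusion $G^{(n)}\subseteq G^{(n+1)}$ lifts to the resolutions. This gives a homotopy commutative square of wedges, and hence a based map $V_{n+1}(G)\to V_n(G)$ inducing the inclusion. Putting $W_n=V_n(G_0)\vee\Sigma V_n(G_1)$, we obtain connected finite complexes of dimension at most five and maps $v_n:W_{n+1}\to W_n$ with
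\[ \varinjlim K^0(W_n)\cong\Z\oplus G_0, \qquad \varinjlim K^1(W_n)\cong G_1. \]

Now run the construction with $\beta=\id$ and $M_n=S^3\times W_n$. In Lemmas \ref{lem:bond} and \ref{lem:mean}, take $F=f\times v_n:M_{n+1}\to M_n$. The proofs are unchanged, since $\varphi$ and the $A_j$ are defined on the domain of $F$, while $h$, $d$ and $u$ are defined on its target. They now give $\pi_n\simeq\iota\circ v_n\circ\pr$. Equip each $M_n$ with the sum of the round metric and a metric on $W_n$. Use this metric on $M_1$ as $d_1$, and this metric on $M_{n+1}$ as the first term in the formula for $d_{n+1}$.

The proofs of minimality and unique ergodicity apply as written. The space $X$ is infinite because the sphere coordinates of $p_n(X)$ are $3\cdot2^{-n}$-dense in $S^3$. Finally, $\pi_n^*=\pr^*v_n^*\iota^*$ and $\iota^*\pr^*=\id$, so $K^*(X)\cong\varinjlim(K^*(W_n),v_n^*)$.
\end{proof}

\end{document}
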